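# Graph Minors and Graph Reconstruction in One Pass

Claude

*Autonomous unpublished manuscript*

## Abstract

Fixed-parameter semi-streaming algorithms were introduced by Lokshtanov, Misra, Panolan, Ramanujan, Saurabh and Zehavi [SODA24]. They asked whether algorithmic graph minor theory can be developed in this model, and whether interval graphs can be recognized in it.

We answer both questions through two meta-theorems. Each algorithm makes one pass over a stream of edge insertions and deletions, runs in polynomial time, and uses optimal space up to polylogarithmic factors.

- In $\tilde O(kn)$ space, we compute a subgraph with $O(kn)$ edges that preserves every system of $k$ disjoint paths and their parities, simultaneously for all choices of terminals. This one subgraph handles Disjoint Paths, rooted and odd minors, Odd Cycle Packing, and all the cut problems treated in that work.
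- In $\tilde O(\gamma^2n)$ space, we reconstruct every graph of margin complexity at most $\gamma$. The space is $\tilde O(n)$ for interval graphs, permutation graphs and graphs of bounded twin-width. It is $n^{1+o(1)}$ for every monadically dependent class.

## 1 Introduction

Chitnis and Cormode [CC19] defined SemiPS as the class of parameterized graph problems that can be solved from a stream in $\tilde O(f(k)n)$ space. Lokshtanov et al. [LMP+24] also required $f(k)n^{O(1)}$ time per update and in post-processing. They called the resulting algorithms *fixed-parameter semi-streaming* (FPSS) algorithms and obtained them in two ways.

For cut problems, they keep a sparse subgraph built from spanning forests. They design this subgraph separately for Odd Cycle Transversal, Subset Feedback Vertex Set and Multiway Cut. Such subgraphs preserve small separators, but that is not enough for routing. An edge between two highly connected vertices of a plane graph changes no small separator, yet it may be the only way for two paths to cross. They left open whether graph minor algorithms, such as the one for Disjoint Paths, have semi-streaming counterparts.

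For Vertex Deletion to $\mathcal H$ (can deleting $k$ vertices put the graph in $\mathcal H$?), they reduce the problem to recognizing or reconstructing the graphs of $\mathcal H$. That task must then be solved class by class. Their solution for proper interval graphs takes $O(\log^2 n)$ passes, and they left the recognition of interval graphs open.

In this paper, we replace each of these case-by-case constructions by a single algorithm.

## 2 Our Contributions and Methodology

### 2.1 Our First Meta-theorem: One Sparse Subgraph for All Linkages

Fix a finite abelian group $\Gamma$. In a *$\Gamma$-labelled graph*, every edge $xy$ has labels $\lambda(x,y)=-\lambda(y,x)\in\Gamma$. The label of a directed path is the sum of the labels along it. The trivial group gives ordinary graphs, and $\mathbb Z_2$ with all labels $1$ records parity.

A *linkage* is a family of vertex-disjoint paths, where one-vertex paths are allowed. Two linkages are *equivalent* if their paths correspond bijectively, with the same ends and the same labels. A spanning subgraph $H$ of $G$ is a *$k$-certificate* if every linkage of at most $k$ paths in $G$ is equivalent to one in $H$. This relation is transitive.

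> **One pass reduces every graph to a sparse graph with the same small linkages.**

**Theorem 2.1.** *For every finite abelian group $\Gamma$, there is a one-pass, $\tilde O(kn)$-space, polynomial-time algorithm in the turnstile model that, given $k$ and a $\Gamma$-labelled graph $G$, outputs with high probability a $k$-certificate of $G$ with $O(kn)$ edges.*

**Corollary 2.2.** *The following hold for one pass in the turnstile model. Terminals, roots and colors may be revealed after the stream.*

1. *Disjoint Paths and Rooted Minor Containment have FPSS algorithms.*
2. *Every class of vertex-colored graphs that is closed under colorful minors [PTW25] can be recognized in polynomial time, with $\tilde O(n)$ space during the pass and $n^{1+o(1)}$ space afterwards.*
3. *Each of the following problems reduces, in polynomial time and $\tilde O(kn)$ space, to the same problem on a subgraph with $O(kn)$ edges: Parity Disjoint Paths, Odd Cycle Packing, Rooted Topological Minor Containment, Odd Cycle Transversal, Subset Feedback Vertex Set, Vertex Multicut, and vertex deletion to graphs excluding a fixed odd minor. Here $k$ is the size of the pattern or solution. In particular, these problems are in SemiPS.*

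**Proof overview for Theorem 2.1.** Without deletions, one can repeatedly discard an edge of a highly connected subgraph. With deletions this fails, because that subgraph may later disappear.

We instead store power sums of the neighbors of every vertex, at $O(\log n)$ sampling rates. They reveal either the whole graph or a highly connected subgraph $K$. Consider a pair $u,v$. If neither vertex can be separated from $K$ by a few vertices, we call the pair *anchored*, and we prove that the edge $uv$ is not needed.

Otherwise, we cut off the part of the graph containing $K$ and replace it by a clique on its boundary. The main algebraic observation is that this can be done on the sketch, although the removed edges are unknown. The operation corrupts only pairs inside the boundary, and we arrange that $uv$ is never such a pair. Repeating it, we either read off $uv$ or prove that the pair is anchored.

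### 2.2 Our Second Meta-theorem: One Reconstruction Algorithm for All Graphs of Low Margin Complexity

Let $\sigma_{uv}=1$ if $uv\in E(G)$, and $\sigma_{uv}=-1$ otherwise. The *margin complexity* $\mathrm{mc}(G)$ (see [LMSS07]) is the least $\gamma$ for which there are vectors $a_u,b_u$ of norm at most one with $\sigma_{uv}\langle a_u,b_v\rangle\ge1/\gamma$ for all $u\ne v$.

A *succinct representation* of a graph is a data structure that answers adjacency queries in polynomial time, within the stated space bound.

**Theorem 2.3.** *Given an integer $\gamma\ge1$, there is a one-pass, $\tilde O(\gamma^2n)$-space, polynomial-time algorithm in the turnstile model that, with high probability, either outputs a succinct representation of $G$ or correctly reports that $\mathrm{mc}(G)>\gamma$.*

Call a class *tame* if its $n$-vertex graphs have margin complexity $\log^{O(1)}n$. Interval, circular-arc, permutation and circle graphs are tame. So are all classes of bounded boxicity, clique-width, twin-width or merge-width (Lemma 6.2).

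> **For tame classes, one pass is as good as random access to the input.**

**Corollary 2.4.** *The following hold for one pass in the turnstile model.*

1. *Interval graphs can be recognized in $\tilde O(n)$ space and polynomial time.*
2. *For tame $\mathcal H$, Vertex Deletion to $\mathcal H$ has an FPSS algorithm if and only if it has a randomized static FPT algorithm using $\tilde O(f(k)n)$ workspace and a read-only adjacency matrix. In particular, Proper Interval Vertex Deletion has an FPSS algorithm.*
3. *For every monadically dependent class and every $\varepsilon>0$, the graphs of the class can be reconstructed in $O(n^{1+\varepsilon})$ space and polynomial time.*

**Proof overview for Theorem 2.3.** We store independent $\ell_0$-samplers of the edge set. After the stream, we run an online learner. By linearity, each sampler supplies one pair on which the learner's current graph is wrong. The space is therefore governed by the learner's mistake bound, provided that its hypotheses can be evaluated without writing them down.

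## 3 Related Work

Ahn, Guha and McGregor [AGM12] introduced graph sketching, including cancellation of edges by summation and the use of a fresh sketch for each adaptive step. Vertex-connectivity certificates for turnstile streams are due to Guha, McGregor and Tench [GMT15] and Assadi and Shah [AS23]. Decoding degenerate graphs from power sums is due to Becker et al. [BMN+11]. We know of no earlier semi-streaming algorithm for Disjoint Paths in one pass with deletions. In contrast with our results on subdivisions, detecting a fixed non-bipartite subgraph requires $\Omega(n^2)$ bits [STTW26].

Routing through clique minors comes from Robertson and Seymour [RS95]. Section 5.1 follows the approach to parity in [GGR+09, KRW11]: either many paths change the label, or deleting a few vertices leaves a balanced block. We use the static algorithms of [KKR12, KPS24, PTW25] only after sparsification.

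Montealegre et al. [MPRT20] reconstruct hereditary classes from short fingerprints by searching through all graphs in the class. The contribution of Theorem 2.3 is therefore polynomial-time decoding in small space. Decoders for individual classes were known, for example for cographs [KMRS15] and block graphs [LMP+24].

Our learner is a variant of the matrix exponentiated gradient method [TRW05]. Its mistake bound in terms of margin complexity is due to Herbster, Pasteris and Pontil [HPP16]. We prove a version that tolerates approximate arithmetic.

## 4 Preliminaries

### 4.1 Semi-streaming Algorithms

The vertex set is $[n]$. The stream inserts and deletes edges together with their labels, and the final graph is simple. Space is measured in bits and includes post-processing unless stated otherwise. The notation $\tilde O$ hides factors $\log^{O(1)}n$, and constants may depend on $\Gamma$. "With high probability" means with probability $1-n^{-c}$ for any desired constant $c$.

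**Proposition 4.1 ([AS23, Sections 3–4]).** *Given $\rho$, a one-pass, $\tilde O(\rho n)$-space, polynomial-time algorithm outputs with high probability a spanning subgraph $G_0$ of $G$ with $\tilde O(\rho n)$ edges, such that $G_0-X$ and $G-X$ have the same components whenever $|X|\le\rho$.*

Indeed, their lemmas with parameter $\rho+1$ show that the ends of every omitted edge are joined by $\rho+1$ internally disjoint paths in $G_0$.

**Proposition 4.2 ($\ell_0$-sampling [JST11]).** *There is a randomized linear sketch of $\log^{O(1)}n$ bits that, for any fixed $x\in\{-1,0,1\}^{\binom n2}$, with high probability returns a coordinate in the support of $x$ or correctly reports $x=0$. It runs in polynomial time.*

We also use Reed–Solomon syndrome decoding. For a prime $\pi>n$, a vector $y\in\mathbb F_\pi^n$ with at most $d$ nonzero entries can be recovered from the sums $\sum_z y_z z^i$, $0\le i<2d$, in time polynomial in $n$ and $\log\pi$.

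### 4.2 Graphs and Minors

A *separation* of $F$ is a pair $(A,B)$ with $A\cup B=V(F)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. A *clique model of order $t$* consists of $t$ disjoint, connected, pairwise adjacent vertex sets, called *branch sets*.

*Shifting* by $\varphi:V\to\Gamma$ replaces $\lambda(x,y)$ by $\lambda(x,y)+\varphi(x)-\varphi(y)$. It does not affect equivalence of linkages.

**Proposition 4.3.**

1. *[Mad72] A graph with $\nu\ge1$ vertices and at least $2q\nu$ edges has a $(q+1)$-connected subgraph.*
2. *[Kos84, Tho84] For some constant $c$ and all $t\ge2$, minimum degree $ct\sqrt{\log t}$ forces a clique model of order $t$.*
3. *[TW05] In a $10h$-connected graph, any $h$ disjoint pairs of vertices can be joined by disjoint paths.*
4. *[CGG+06] Let $A$ be a vertex set in a group-labelled graph. An $A$-path is a path with distinct ends in $A$ and no other vertex in $A$. Either there are $h$ disjoint $A$-paths with nonzero label, or at most $2h-2$ vertices meet all such paths.*

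The standard proof of (1) repeatedly deletes a vertex of low degree or passes to one side of a small separation. It finds the subgraph in polynomial time and near-linear space. In (3), a pair may consist of one vertex repeated, since such vertices can be deleted first.

We need the following form of a lemma of Robertson and Seymour [RS95], and we include their argument for completeness. Given a set $S$ and a family of vertex sets, call a separation $(A,B)$ *cutting* if $S\subseteq A$ and some member of the family lies in $B\setminus A$.

**Lemma 4.4.** *Let $S\subseteq V(F)$ have size $s$, and let $\mathcal M$ be a clique model of order at least $2s$. Suppose that every cutting separation has order at least $s$. Then there are*

- *a subfamily $\mathcal M'$ of all but at most $s$ branch sets, each disjoint from $S$, and*
- *$s$ disjoint paths from $S$ to distinct members of $\mathcal M'$, each meeting $\bigcup\mathcal M'$ only in its last vertex.*

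*Proof.* We use induction on $|V(F)|$. More generally, we allow any family $\mathcal M$ of at least $2s$ disjoint nonempty sets with two properties:

- a member that avoids $S$ is connected and adjacent to all other members;
- if a member meets $S$, then each of its components meets $S$.

Suppose first that some cutting separation $(A,B)$ has order $s$ and $A\ne S$. Put $S'=A\cap B$. Every member $M$ meets $B$, because it equals or is adjacent to a member inside $B\setminus A$. A component of $M\cap B$ that avoids $S'$ is a component of $M$ that avoids $S$, so it is all of $M$. Hence the two properties hold for $F[B]$, $S'$ and the sets $M\cap B$.

A cutting separation $(A',B')$ of this instance gives a cutting separation $(A\cup A',B')$ of $F$ of the same order. So induction applies. By Menger's theorem, $F[A]$ has $s$ disjoint $S$–$S'$ paths, and we prepend them to the paths given by induction.

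Now assume there is no such separation. Suppose some edge $xy$ neither lies inside $S$ nor joins two different members. Contract it, placing the new vertex in each of $S$ and the members that contained $x$ or $y$. The two properties persist. A cutting separation of order less than $s$ would lift to one of order exactly $s$ with $x,y\in A\cap B$. Then $A\neq S$, which we excluded. So induction applies, and its paths lift to $F$.

Finally, suppose there is no such edge. Then every member is a subset of $S$ or a single vertex outside $S$, and all other vertices outside $S$ are isolated. Let $C$ be the set of these single vertices, so $|C|\ge|\mathcal M|-s\ge s$. A matching of $S$ into $C$ gives the required paths. If none exists, König's theorem gives a cover $X\subseteq S\cup C$ of the $S$–$C$ edges with $|X|<s$. Then $(S\cup X,\,V(F)\setminus(S\setminus X))$ is cutting and has order $|X|$, a contradiction. ∎

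## 5 From Anchored Pairs to Linkage Certificates

**Definition 5.1.** A pair $\{u,v\}$ is *$r$-anchored* in $F$ if $F$ has a clique model of order $4r$ with the following property. For each $w\in\{u,v\}$ and each set $X\not\ni w$ of at most $r$ vertices, $F-X$ has a path from $w$ to a branch set that avoids $X$.

Such a path then exists to every branch set that avoids $X$. Adding edges keeps a pair anchored. Theorem 2.1 will follow from the next two lemmas.

**Lemma 5.2.** *Let $g=|\Gamma|$, $\beta=400g^2$ and $r=k\beta^g$. Let $e=uv$ be an edge with label $0$ in a $\Gamma$-labelled graph $F$. Let $F_0$ be the spanning subgraph of $F-e$ formed by the edges with label $0$. If $\{u,v\}$ is $r$-anchored in $F_0$, then $F-e$ is a $k$-certificate of $F$.*

**Lemma 5.3.** *Given $r$ and an unlabelled graph $G$, a one-pass, $\tilde O(rn)$-space, polynomial-time turnstile algorithm prints a sequence of edges, possibly with repetitions. With high probability, they form a spanning subgraph $U$ of $G$ in which the ends of every edge of $E(G)\setminus E(U)$ are $r$-anchored.*

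The graph $U$ is only printed and need not fit in memory.

### 5.1 Anchored Edges Are Irrelevant

*Proof of Lemma 5.2.* Take the clique model in $F_0$ and discard the branch sets containing $u$ or $v$. In $F_0$, fix a spanning tree of each branch set and one edge between each two branch sets. We call these edges *links*. Put $F'=F-\{u,v\}$.

A *dumbbell* $(M,Q,M')$ consists of distinct branch sets $M,M'$ and a path $Q$ in $F'$ from $M$ to $M'$ with no interior vertex in $M\cup M'$. We view it as the tree formed by $Q$ and the two spanning trees. Its *label* is the label of $Q$, and its *center* is the first vertex of $Q$.

A *$j$-system* is a family of disjoint dumbbells with exactly $k\beta^{g-j}$ dumbbells of each label $\alpha_0=0,\alpha_1,\dots,\alpha_j$, where $\alpha_i\notin\langle\alpha_0,\dots,\alpha_{i-1}\rangle$ for $i\ge1$. Pairing branch sets along links gives a $0$-system.

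Fix a $j$-system with $j$ maximum, and note that $j<g$. From now on we use only its branch sets. Put
$$\Lambda=\langle\alpha_0,\dots,\alpha_j\rangle,\qquad m=k\beta^{g-j},\qquad \ell=\frac m{100g}\ge4k.$$

A path or cycle is *null* if its label lies in $\Lambda$. A graph is *balanced* if all its cycles are null. Equivalently, it has a *potential* $\varphi$ with $\lambda(x,y)\equiv\varphi(y)-\varphi(x)\pmod\Lambda$ on every edge. We use three facts about blocks.

- A path between two vertices of a block stays in that block.
- In an unbalanced 2-connected graph, any two distinct vertices are joined by two paths whose labels differ modulo $\Lambda$. To see this, join them by disjoint paths to a non-null cycle.
- Suppose a subgraph contains at least three branch sets, with their trees and links. The links among any three of them lie on a cycle, so all these links lie in one block, the *main block*. If the subgraph contains a dumbbell and a third branch set disjoint from it, then the dumbbell's path $Q$ also lies in the main block.

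**Claim.** *There is a set $Y\subseteq V(F')$ with $|Y|\le2\ell$ such that the main block of $F'-Y$ is balanced.*

*Proof.* Let $A_1$ be the set of centers. Apply Proposition 4.3(4) to $F'$ over $\Gamma/\Lambda$. If a set $Y$ of at most $2\ell$ vertices meets all non-null $A_1$-paths, then every path between centers in $F'-Y$ is null. The main block contains two centers, so it is balanced.

Otherwise there are $\ell$ disjoint non-null $A_1$-paths. We show that this contradicts the maximality of $j$. Choose the paths with as few edges outside the dumbbells as possible.

These paths meet only the $2\ell$ dumbbells whose centers are their ends. Suppose they meet another dumbbell. Walk inside it from its center $a$ until first reaching one of the paths, say $P$ at a vertex $x$. This gives two $A_1$-paths, one from the start of $P$ to $a$ and one from $a$ to the end of $P$. Their labels sum to the label of $P$, so one of them is non-null. Substituting it for $P$ discards a subpath from $x$ to a different dumbbell. That subpath has an edge outside the dumbbells, contradicting our choice.

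Next, take one branch set from each of $\ell$ further dumbbells, and call these the *reserve* sets. Form $F^*$ from the $\ell$ paths, the $2\ell$ dumbbells, the reserve sets and the links among all their branch sets. Then contract the reserve sets to single vertices, which form a set $A_2$.

Let $X\subseteq V(F^*)$ with $|X|<\ell/2$. Each vertex lies on at most one of the paths and in at most one dumbbell. So $X$ avoids some path together with both of its dumbbells, and it also avoids two vertices of $A_2$. The two centers are joined by this non-null path and by a path with label $0$. Hence the main block of $F^*-X$ is unbalanced. It therefore has a non-null path between two vertices of $A_2$, and this path contains a non-null $A_2$-path.

By Proposition 4.3(4), $F^*$ has $\ell/4$ disjoint non-null $A_2$-paths. At least $\ell/(4g)=m/\beta$ of them have the same label $\alpha\notin\Lambda$. They give disjoint dumbbells with label $\alpha$ that meet at most $3\ell$ old dumbbells. Since $m-3\ell\ge m/\beta$, we obtain a $(j+1)$-system, a contradiction. ∎

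**Passing to a balanced subgraph.** Let $Y^+=Y\cup\{u,v\}$, so $|Y^+|\le4\ell$. Let $B_0$ be the main block of $F-Y^+$, and let $\mathcal P$ be a linkage of at most $k$ paths that uses $e$.

Deleting $Y^+$ breaks $\mathcal P$ into at most $5\ell$ paths. Each meets $B_0$ in a subpath or not at all. These subpaths and the edge $e$ form a linkage $\mathcal P'$ with at most $6\ell$ paths.

The vertices of $\mathcal P$ outside $Y^+\cup V(B_0)$ lie in at most $10\ell$ components of $F-Y^+-V(B_0)$. Each such component has at most one neighbor in $B_0$. Let $Z$ be the set of these neighbors. Let $W$ be the component of $F_0-(Y^+\cup Z)$ that contains the branch sets avoiding $Y^+\cup Z$. Define
$$J=B_0\cup F_0[W\cup\{u,v\}]\cup\{e\}.$$

The set $W$ is connected, meets $B_0$ and avoids $Z$, so it avoids the components just mentioned. Thus $\mathcal P$ meets $V(J)$ exactly in $V(\mathcal P')$. It suffices to find a linkage in $J-e$ that is equivalent to $\mathcal P'$.

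The graph $J$ has three properties.

- (a) It is balanced. Any two vertices of $W\cap V(B_0)$ are joined by a path with label $0$, which stays in $B_0$. So a potential of $B_0$ is constant on these vertices, and we extend it by that constant to $W\cup\{u,v\}$.
- (b) It contains every dumbbell that avoids $Y^+\cup Z$. These dumbbells form a clique model $\mathcal D$ in $J-e$, which omits at most $14\ell$ dumbbells of the system.
- (c) If $w\in\{u,v\}$ and $X\not\ni w$ has at most $12\ell$ vertices, then $J-e-X$ joins $w$ to every member of $\mathcal D$ that avoids $X$. To see this, apply Definition 5.1 to $(X\cup Y^+\cup Z)\setminus\{w\}$, which has at most $26\ell\le r$ vertices. The resulting path lies in $W\cup\{w\}$.

**Rerouting.** Choose a separation $(A,B)$ of $J-e$ of minimum order that is cutting for the ends of $\mathcal P'$ and the model $\mathcal D$. Put $S=A\cap B$. Then $|S|\le12\ell$, and all members of $\mathcal D$ that avoid $S$ lie in $B\setminus A$. By (c), we have $u,v\in B$.

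By minimality, Lemma 4.4 applies in $(J-e)[B]$ to $S$ and the members that avoid $S$. It gives disjoint paths $P_s$, for $s\in S$, ending in distinct dumbbells $D_s$. For each label $\alpha_i$, at least $m-14\ell-3|S|\ge6g\ell$ members of $\mathcal D$ with that label avoid all these paths. Call them *spare*.

Consider a path of $\mathcal P'$ that meets $B$. Its first and last vertices $a,b$ in $B$ belong to $S$. If $a\ne b$, we replace its $a$–$b$ segment as follows. Extend $P_a$ inside $D_a$ to a fixed branch set of $D_a$, and do the same for $b$. Join the two extended paths through the trees of these branch sets and their link.

By (a), the label of the old segment minus the label of this path lies in $\Lambda$. Write the difference as $\sum_i n_i\alpha_i$ with $0\le n_i<g$. Replace the link by a route through $n_i$ spare dumbbells with label $\alpha_i$, for every $i$, traversing each from $M$ to $M'$. Links and tree edges have label $0$, so the new segment has exactly the old label.

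There are enough spare dumbbells to use different ones for all paths. The retained parts of $\mathcal P'$ use no edge inside $B$, and in particular they avoid $e$. This gives the required linkage. ∎

### 5.2 Cutting Off a Highly Connected Subgraph

Sections 5.2–5.4 prove Lemma 5.3. Choose $q\ge4r$ with $q=O(r\sqrt{\log(2r)})$ so that every $q$-connected graph has a clique model of order $4r$.

**Lemma 5.4.** *Let $K$ be a $q$-connected subgraph of $F$, and let $u\neq v$ be vertices of $F$. Let $D$ be the set of those $w\in\{u,v\}$ for which at most $r$ vertices other than $w$ meet all $w$–$V(K)$ paths.*

1. *If $D=\emptyset$, then $\{u,v\}$ is $r$-anchored in $F$.*
2. *Otherwise, a smallest set $S$ that avoids $D$ and meets all $D$–$V(K)$ paths has size at most $2r$.*
3. *In the latter case, let $C$ be the component of $F-S$ containing $K-S$. Obtain $F'$ from $F-C$ by making $S$ a clique. If $u,v\notin C$ and $\{u,v\}$ is $r$-anchored in $F'$, then it is $r$-anchored in $F$.*

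*Proof.* Fix a clique model of order $4r$ in $K$. It proves (1), because $K-X$ is connected whenever $|X|\le r$.

For (2), take for each $w\in D$ the component containing $w$ after its separator is deleted. The union of these components contains $D$, avoids $V(K)$, and has at most $2r$ neighbors.

For (3), we apply Lemma 4.4 to $S$ and the fixed model in $F[C\cup S]$. Its hypothesis holds: the separator of a smaller cutting separation would avoid $D$ and meet all $D$–$V(K)$ paths, contrary to the choice of $S$.

Joining each path to its final branch set gives disjoint, connected, pairwise adjacent sets $Y_s\subseteq C\cup\{s\}$ for $s\in S$. Each $Y_s$ contains $s$ and meets $V(K)$. Put $Y_a=\{a\}$ for the other vertices $a$ of $F'$. These sets exhibit $F'$ as a minor of $F$, so the model that anchors $\{u,v\}$ in $F'$ lifts to $F$.

Let $w\in\{u,v\}$, and let $X\not\ni w$ be a set of at most $r$ vertices of $F$. The set $X'=\{a:Y_a\cap X\ne\emptyset\}$ has size at most $r$. Take a path in $F'-(X'\setminus\{w\})$ from $w$ to a branch set that avoids $X'$. If $w\notin X'$, this path lifts to $F-X$ and we are done.

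Otherwise $w\in S$. Let $z$ be the second vertex of the path. The part from $z$ onwards lifts, so it remains to join $w$ to $Y_z$ in $F-X$. If $z\notin S$, then $wz$ is an edge of $F$. If $z\in S$, then $Y_z$ meets the connected graph $K-X$, and $w$ reaches $K-X$ because $w\notin D$. ∎

### 5.3 The Sketch

Let $d=32q+\lceil c\log n\rceil$ and $\tau=\lceil c\log n\rceil$, for a large constant $c$. If $d\ge n$, we can store and print all of $G$, so assume $d<n$.

Put $E_0=E(G)$ and $E_j=\{e\in E_{j-1}:h_j(e)=1\}$ for $1\le j\le\tau$. Here the $h_j$ are independently chosen, $dn$-wise independent, unbiased hash functions into $\{0,1\}$. With high probability $E_\tau=\emptyset$, and for all $j<\tau$ and all nonempty $W'\subseteq[n]$,
$$|E_j[W']|\ge d|W'|/4\quad\Longrightarrow\quad|E_{j+1}[W']|\ge d|W'|/16.\tag{1}$$
Indeed, condition on $E_j$ and fix $\lceil d|W'|/4\rceil$ of these edges. Their hash values are independent, so (1) fails with probability at most $e^{-d|W'|/32}$. A union bound over $j$ and $W'$ gives the claim. We assume these events from now on.

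Take a prime $\pi$ that is a sufficiently large polynomial in $n$. Choose independent uniform elements $\xi_z\in\mathbb F_\pi$ for $z\in[n]$, and define
$$p(z)=(1,z,\dots,z^{2d-1},\xi_z)^{\mathsf T}.$$

**Processing the stream.** For every vertex $w$ and level $j$, we maintain $\sum_{z:\,wz\in E_j}p(z)$. We also compute the graph $G_0$ of Proposition 4.1 with $\rho=2r$. Including all random choices, this takes $\tilde O(rn)$ bits.

During post-processing, a *state* consists of a vertex set $W$, a set $R$ of pairs in $W$, and vectors
$$\Phi^j(w)=\sum_{z\in W}x^j_{wz}\,p(z)\qquad(w\in W,\ 0\le j\le\tau).$$
Each $x^j$ is a symmetric matrix, which is not stored. For $w\ne z$ with $wz\notin R$, its entry $x^j_{wz}$ is the indicator of $wz\in E_j$. Its entries on $R$ and on the diagonal are arbitrary. Initially $W=[n]$ and $R=\emptyset$.

For a graph $F$ on $[n]$, write $F\langle W,R\rangle$ for $F[W]$ with the pairs of $R$ added as edges.

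**Lemma 5.5.** *Let $|S|\le2r$, and let $C$ be a component of $G\langle W,R\rangle-S$. We can compute a state with vertex set $W\setminus C$, whose set of pairs consists of the pairs of $R$ that avoid $C$ and all pairs in $S$. Its matrices are determined by $C$, $S$ and the old matrices, without reference to $\xi$.*

*Proof.* Fix a level and omit the index $j$. Let $P$ have columns $p(s)$, and let $N$ have columns $\sum_{w\in C}x_{ws}p(w)$, for $s\in S$. We would like to subtract the columns of $N$ from the vectors $\Phi(s)$, but $N$ is unknown. We can, however, compute
$$\Omega=\sum_{w\in C}\bigl(p(w)\Phi(w)^{\mathsf T}-\Phi(w)p(w)^{\mathsf T}\bigr)=NP^{\mathsf T}-PN^{\mathsf T}.$$
The equality holds because the terms inside $C$ cancel by symmetry, and $x$ vanishes between $C$ and $W\setminus(C\cup S)$.

The first $|S|$ rows of $P$ form an invertible Vandermonde matrix. Let $L$ be the left inverse of $P$ that uses only these rows, and put $Q=LN$. Then
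$$\Omega L^{\mathsf T}=N-PQ^{\mathsf T},\qquad -L\Omega L^{\mathsf T}=Q^{\mathsf T}-Q.$$
Let $\Delta$ be the strictly upper triangular part of the second matrix. Then $\Delta-\Delta^{\mathsf T}=Q^{\mathsf T}-Q$, so $\Xi=Q^{\mathsf T}-\Delta$ is symmetric. We can compute
$$\Omega L^{\mathsf T}+P\Delta=N-P\Xi.$$

Subtract the columns of this matrix from the vectors $\Phi(s)$, and discard the vectors of $C$. The result represents the restriction of $x$ to $W\setminus C$, with $\Xi$ added on $S\times S$. Finally, $Q$ and $\Xi$ do not involve $\xi$. ∎

We also need a *row test*. Given $\sum_z y_zp(z)$, it runs syndrome decoding on the first $2d$ coordinates. It accepts if this produces a vector with at most $d$ nonzero entries that also matches the last coordinate.

If $y$ has at most $d$ nonzero entries, the test returns $y$. If $y$ has more and is independent of $\xi$, the test accepts with probability at most $1/\pi$. For now, assume that all row tests are correct.

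**Lemma 5.6.** *From a state, in polynomial time and $\tilde O(rn+|R|)$ space, we can find either all edges of $G[W]$ outside $R$, or a $q$-connected subgraph of $G\langle W,R\rangle$.*

*Proof.* For each level $j$, work on a copy of the vectors and start with $W'=W$. While some $w\in W'$ has at most $d$ nonzero entries $x^j_{wz}$ with $z\in W'$, recover them by a row test. Then remove $w$ from $W'$ and subtract $x^j_{wz}p(w)$ from each remaining $\Phi^j(z)$.

If $W'$ becomes empty, we have recovered $x^j$, which has at most $2dn$ nonzero entries. If this happens at level $0$, we obtain the first outcome.

Otherwise, let $j$ be the largest level at which the process stops with $W'\ne\emptyset$. Every remaining row has at least $d$ nonzero entries off the diagonal. So $R\cup E_j$ has at least $d|W'|/2$ edges inside $W'$.

If $R$ supplies at least half of them, we know at least $d|W'|/4$ edges of $G\langle W,R\rangle$ inside $W'$. If not, then $j<\tau$ and $x^{j+1}$ was recovered. In that case we know $R\cup E_{j+1}$ inside $W'$, and it has at least $d|W'|/16$ edges there by (1). Since $d/16\ge2q$, Proposition 4.3(1) applies in both cases. ∎

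### 5.4 Post-processing Algorithm

*Proof of Lemma 5.3.* First print $G_0$. Then, for each pair $\{u,v\}$, start from a fresh copy of the initial state and repeat the following round.

1. Apply Lemma 5.6. In the first outcome, print $uv$ if it is an edge, and stop. Otherwise, obtain a $q$-connected subgraph $K$ and print its edges outside $R$.
2. Compute the set $D$ of Lemma 5.4 for $G\langle W,R\rangle$ and $K$. If $D=\emptyset$, stop.
3. Compute $S$ and $C$ as in Lemma 5.4. If $C$ contains $u$ or $v$, stop.
4. Update the state by Lemma 5.5.

**Implementation.** We claim that $G_0\langle W,R\rangle$ and $G\langle W,R\rangle$ always have the same components after deleting any set of at most $2r$ vertices. This holds initially. It survives Step 4, because an excursion of a path through $C$ can be replaced by an edge of the new clique on $S$. Hence Steps 2 and 3 can be performed by minimum cut computations in the stored graph $G_0\langle W,R\rangle$.

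Each execution of Step 4 removes at least $q+1-2r\ge2r$ vertices and adds at most $2r^2$ pairs. Thus there are at most $n$ rounds, and $|R|\le rn$ throughout. The time and space bounds follow.

Now consider the execution in which all row tests are answered correctly. By Lemma 5.5, its matrices and decisions do not depend on $\xi$. It makes polynomially many tests, so with high probability the real execution coincides with it.

**Correctness.** Every printed edge belongs to $G$. Let $U$ be the printed graph, let $uv\in E(G)\setminus E(U)$, and consider the run for $\{u,v\}$.

Every set $S$ avoids the nonempty set $D$, so $uv$ never enters $R$. The run therefore cannot stop in Step 1, since it would print $uv$. It cannot stop in Step 3 either, since $S$ would separate one end of $uv$ in $D$ from the other end in $C$. So it stops in Step 2.

In every round, $U\langle W,R\rangle$ contains $K$ and lies between $G_0\langle W,R\rangle$ and $G\langle W,R\rangle$. The same $D$, $S$ and $C$ are therefore valid for $U\langle W,R\rangle$ in Lemma 5.4. By part (1) of that lemma, the pair is anchored in the last of these graphs. Applying part (3) backwards through the rounds shows that it is anchored in $U$. ∎

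*Proof of Theorem 2.1.* Let $g$ and $r$ be as in Lemma 5.2. For each edge, let $i$ be the first bit in which its ends differ. Let $\alpha$ be its label when directed from the end with bit $0$ to the end with bit $1$. This partitions the edges into $O(g\log n)$ classes $(i,\alpha)$.

Run Lemma 5.3 on every class, and let $U$ be the union of the printed graphs. Add the edges of $E(G)\setminus E(U)$ to $U$ one at a time. Suppose the next edge belongs to class $(i,\alpha)$. Shifting by $\alpha$ times the $i$th bit gives this whole class label $0$, so Lemma 5.2 applies to the edge. By transitivity, $U$ is a $k$-certificate of $G$.

It remains to sparsify $U$ while it is printed. We store the printed edges and delete one whenever their number reaches $40kg^2n$. At that moment, a greedy cut contains half of the stored edges. At least $20kgn$ of these have the same label in one direction across the cut. They contain a $(10kg+1)$-connected subgraph $K$, whose labels are all $0$ after a shift. Delete any edge $e$ of $K$.

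This deletion is safe in every graph containing $K$. On each path of a linkage, mark every visit to $V(K)$ with the label of the path up to that visit. Pair the first visit with the last visit that has the same mark. Continue in the same way from the next visit.

This gives at most $g$ pairs per path, and each pair bounds a segment with label $0$. The other segments have no interior vertex in $K$. Those between consecutive pairs have nonzero label, so none of them is $e$. By Proposition 4.3(3), we can replace all the paired segments by disjoint paths in $K-e$.

Thus the stored edges, together with those still to be printed, always form a $k$-certificate. At the end, fewer than $40kg^2n$ edges are stored. ∎

### 5.5 Corollaries

**Lemma 5.7.** *Let $H$ be a $k$-certificate of $G$, and let $P$ be a simple graph with $|V(P)|+|E(P)|\le k$. For every subdivision of $P$ in $G$, there is one in $H$ with the same branch vertices and the same path labels.*

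*Proof.* Process the paths of the subdivision in turn. When processing $Q$, form a linkage from $Q$, the nonempty interiors of the other paths, and the branch vertices outside $Q$ as one-vertex paths. Replace it by an equivalent linkage in $H$, keeping the first and last edges of the other paths. Now $Q$ lies in $H$, and the paths processed earlier still do. ∎

*Proof of Corollary 2.2.* A minimal model of a rooted, colorful or odd minor consists of disjoint trees and edges between them. Take as branch vertices the roots or color witnesses, the ends of these edges, and the vertices of degree at least three. The model is then a subdivision of a graph whose size is linear in the size of the pattern. So Lemma 5.7 preserves these models. The same holds for packings of odd cycles, cycles through a terminal, and paths between terminals.

For deletion problems, add a candidate solution $X$ as isolated branch vertices. Then $G-X$ contains an obstruction if and only if $H-X$ does. Theorem 2.1 with parameter $O(k)$ now gives (3), since exhaustive search on $H$ stays within the space bound.

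For (1), run the algorithm of Kawarabayashi, Kobayashi and Reed [KKR12] on $H$ (see also the account in [KPS24]). For a fixed parameter, it repeats a linear-time reduction step and ends with dynamic programming on bounded treewidth. It therefore uses $\tilde O(f(k)n)$ space on $H$.

For (2), Protopapas, Thilikos and Wiederrecht [PTW25] show that such a class has finitely many excluded colorful minors, for any fixed number of colors. They also show that each can be tested in almost-linear time. We run these tests on $H$. ∎

## 6 From Online Learning to Reconstruction

### 6.1 Reconstruction Algorithm

If $\gamma^2\ge n$, we store the adjacency matrix. Otherwise put
$$\eta=\frac1{2\gamma},\qquad T=\lceil20\gamma^2n\ln(2n)\rceil,\qquad N=2n+T\le(2n)^4.$$

**Processing the stream.** We maintain $T$ independent sketches of the indicator vector of $E(G)$, as in Proposition 4.2.

**Post-processing.** We use symmetric matrices $\Theta_t$ indexed by two copies $u,u'$ of every vertex, starting from $\Theta_0=0$. The following subroutine evaluates their exponentials.

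**Lemma 6.1.** *Let $\Theta$ be a symmetric $2n\times2n$ matrix with $O(T)$ nonzero entries, all multiples of $\eta^2$. Suppose $\|\Theta\|\le T$ and $\operatorname{tr}e^\Theta\le N$. Any entry of $e^\Theta$ can be computed deterministically to additive error $1$, in polynomial time and $\tilde O(T)$ space.*

*Proof.* For $|z|\le1/2$ we have
$$e^{z-z^2}\le1+z\le e^z.\tag{2}$$
Let $h=2NT^2$. Every eigenvalue $\mu$ of $\Theta$ satisfies
$$0\le e^\mu-(1+\mu/h)^h\le e^\mu\mu^2/h\le1/2.$$
Multiply a standard basis vector by $I+\Theta/h$ a total of $h$ times. After each step, round the entries to multiples of $1/(4nNh)$. The first $h$ powers of this matrix have norm at most $N$, so the total rounding error is at most $1/2$. We store only $\Theta$ and two vectors with $O(\log n)$-bit entries. ∎

*Proof of Theorem 2.3.* For $t=0,\dots,T-1$, let $G_t$ be the graph in which $u<v$ are adjacent exactly when the estimate of $(e^{\Theta_t})_{uv'}$ from Lemma 6.1 is positive.

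Enumerate the edges of $G_t$ and subtract them from the next unused sketch. If the sketch reports zero, output $\Theta_t$ as the representation. Otherwise, it returns a pair $u<v$ on which $G_t$ is wrong, which tells us $\sigma_{uv}$. Set
$$Y=\sigma_{uv}\bigl(\mathbf e_u\mathbf e_{v'}^{\mathsf T}+\mathbf e_{v'}\mathbf e_u^{\mathsf T}\bigr),\qquad\Theta_{t+1}=\Theta_t+\eta Y-\eta^2Y^2.$$
After $T$ updates, report that $\mathrm{mc}(G)>\gamma$.

The graph $G_t$ is independent of the sketch used to test it. Hence all sketches answer correctly with high probability, and then any representation we output is correct.

We next verify the hypotheses of Lemma 6.1 by induction. Each update changes four entries and has norm at most one. Since $G_t$ is wrong on $uv$, we have $\sigma_{uv}(e^{\Theta_t})_{uv'}\le1$. The Golden–Thompson inequality $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ and (2) give
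$$\operatorname{tr}e^{\Theta_{t+1}}\le\operatorname{tr}\bigl(e^{\Theta_t}(I+\eta Y)\bigr)\le\operatorname{tr}e^{\Theta_t}+2\eta.$$
Thus $\operatorname{tr}e^{\Theta_t}\le2n+t\le N$, and the time and space bounds hold for every input graph.

Finally, suppose that $\mathrm{mc}(G)\le\gamma$. Let $\Psi$ be the Gram matrix of the vectors $a_u$ and $b_v$, indexed by $u$ and $v'$. It is positive semidefinite and has trace at most $2n$. Each update increases $\operatorname{tr}(\Psi\Theta_t)$ by at least $2\eta/\gamma-2\eta^2=1/(2\gamma^2)$. After $t$ updates,
$$\frac t{2\gamma^2}\le\operatorname{tr}(\Psi\Theta_t)\le2n\ln N\le8n\ln(2n).$$
The middle inequality holds because all eigenvalues of $\Theta_t$ are at most $\ln N$. Hence $t<T$, and the algorithm outputs a representation. ∎

### 6.2 Corollaries

For a real matrix $Z$, let $\gamma_2(Z)$ be the minimum of $\max_u\|a_u\|\cdot\max_v\|b_v\|$ over all factorizations $Z_{uv}=\langle a_u,b_v\rangle$. This is a norm, and tensor products show that it is submultiplicative under entrywise multiplication.

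By scaling, $\mathrm{mc}(G)$ is the least $\gamma_2(Z)$ subject to $\sigma_{uv}Z_{uv}\ge1$ for all $u\ne v$. In particular, $\mathrm{mc}(G)\le1+2\gamma_2(A)$ whenever $A$ agrees with the adjacency matrix off the diagonal.

**Lemma 6.2.**

1. *Suppose adjacency of $u,v$ is a fixed Boolean function of a constant number of comparisons $x^i_u<y^i_v$ between real numbers assigned to the vertices. Then $\mathrm{mc}(G)=\log^{O(1)}n$.*
2. *Suppose $|\{N_G(v)\cap A:v\in V(G)\}|\le c|A|^\delta$ for all nonempty $A\subseteq V(G)$, where $c$ and $\delta\ge1$ are constants. Then $\mathrm{mc}(G)^2=\tilde O(n^{1-1/\delta})$.*
3. *For every vertex set $X$, $\mathrm{mc}(G)\le\mathrm{mc}(G-X)+2\sqrt{|X|}$.*

*Proof.* Consider a Boolean matrix whose columns can be ordered so that the ones in each row form at most $b$ intervals. Each row is a disjoint union of $O(b\log n)$ dyadic intervals, and each column lies in $O(\log n)$ dyadic intervals. This gives a factorization showing $\gamma_2=O(\sqrt b\log n)$.

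A comparison matrix has $b=1$. Writing the Boolean function as a multilinear polynomial proves (1).

Under the hypothesis of (2), Welzl's theorem [Wel88] gives an order with $b=O(n^{1-1/\delta}\log^2n)$. This proves (2).

For (3), pad an optimal matrix for $G-X$ with zeros. Add the signs in the rows of $X$, and then the remaining signs in the columns of $X$. Each of the two added matrices has $\gamma_2\le\sqrt{|X|}$. ∎

Part (1) covers interval, circular-arc, permutation and circle graphs, and graphs of bounded boxicity. Part (2) with $\delta=1$ covers classes of bounded merge-width [BG25], which include those of bounded clique-width or twin-width.

*Proof of Corollary 2.4.* For (1), apply Theorem 2.3 with the margin bound for interval graphs, and reject if it returns no representation. A graph is an interval graph exactly when it is chordal and has no asteroidal triple [LB62]. We test chordality by repeatedly deleting simplicial vertices, and we test each triple by three graph searches. Both tests use polynomially many adjacency queries and $O(n)$ words.

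For (2), every yes-instance satisfies $\mathrm{mc}(G)^2=O(k)+\log^{O(1)}n$ by Lemma 6.2(3). So in $\tilde O((k+1)n)$ space we either reject correctly or obtain a representation, on which we simulate the static algorithm. Conversely, a static algorithm can generate a stream from the adjacency matrix and simulate the streaming algorithm. For Proper Interval Vertex Deletion, a static algorithm with $\tilde O(n)$ space and $2^{O(k)}n^{O(1)}$ time is given in [LMP+24].

For (3), Dreier et al. [DMM+26] prove that every monadically dependent class satisfies the hypothesis of Lemma 6.2(2) for each $\delta>1$. Take $\delta$ close enough to $1$. ∎

## 7 Lower Bounds

In the INDEX problem, Alice has a bit string and sends one message to Bob, who must output the bit at a position known only to him. With error at most $1/3$, this requires a message of linear length [KNR99].

**Theorem 7.1.** *The following bounds hold for one-pass randomized algorithms, even without deletions.*

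1. *Disjoint Paths with $k\le n/4$ pairs requires $\Omega(kn)$ bits.*
2. *For $3\le\gamma\le\sqrt n$, reconstructing graphs of margin complexity at most $\gamma$ requires $\Omega(\gamma^2n)$ bits.*

*Proof.* For (1), Alice encodes her string as a bipartite graph between $a_1,\dots,a_k$ and $b_1,\dots,b_{n-3k}$. The other $2k$ vertices are the terminals $s_l,t_l$. To query $a_ib_j$, Bob inserts $s_ia_i$ and $b_jt_i$. For every $l\ne i$, he also inserts $s_la_l$ and $a_lt_l$. The $l$th path must use $a_l$, so a solution exists exactly when $a_ib_j$ is an edge.

For (2), let $k=\lfloor(\gamma-1)^2/4\rfloor$. By Lemma 6.2(3), every bipartite graph with sides of sizes $k$ and $n-k$ has margin complexity at most $1+2\sqrt k\le\gamma$. Such a graph encodes $k(n-k)=\Omega(\gamma^2n)$ arbitrary bits. ∎

## 8 Concluding Remarks and Discussion

We have shown that one pass suffices to preserve all small labelled linkages of an arbitrary graph, and to reconstruct any graph of low margin complexity. Both space bounds are tight up to polylogarithmic factors. Three directions remain.

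- **Workspace of static algorithms.** Combined with [Cao16], our reconstruction gives FPT post-processing for Interval Vertex Deletion after a pass using $\tilde O(kn)$ bits. Combined with [DMT26], it does the same for first-order model checking on monadically dependent classes, after a pass using $O(n^{1+\varepsilon})$ bits. We have not shown that these static algorithms, or the FPT algorithms for odd minors, run within the same space.
- **Running time.** Our polynomial exponents are large. Can either sketch be decoded in time nearly linear in its size?
- **Other constraints on paths.** Does Theorem 2.1 extend to non-abelian groups, or to path lengths modulo an arbitrary integer?
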